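\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Ass}[thm]{Assumption}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\DIV}{div}
\DeclareMathOperator{\curl}{curl}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\diff}{\mathop{}\!\mathrm{d}}

\begin{document}

\title[Interior Convergence of Vorticities]{Interior Convergence of Vorticities in the 2D Viscosity Limit: Low Integrability and the Endpoint Exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the two-dimensional viscosity limit with no-slip boundary condition when the vorticities are locally bounded in $L^p$. Seis, Wiedemann and Wo\'znicki treated local strong convergence in $L^q$, $q<p$, for $p>2$. We lower the threshold to $p>4/3$, reach the endpoint $q=p$ for $p>2$, and show by an unforced example that the endpoint fails for every $4/3<p\le2$. Convergence is proved on the part of the fluid that has not come from the wall. This is the whole domain under a mild condition on the limit flow. An example with forcing shows that some such condition is also needed in the earlier argument.
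\end{abstract}

\maketitle

\section{Introduction}

\noindent Let $\Omega\subset\R^2$ be a smooth bounded domain and $0<T<\infty$. Along a sequence of viscosities $\nu\to0$, we consider the Navier--Stokes system
\begin{equation}\label{NS}
\p_tu^\nu+u^\nu\cdot\nabla u^\nu+\nabla p^\nu=\nu\Delta u^\nu,\qquad \DIV u^\nu=0,\qquad u^\nu|_{\p\Omega}=0.\tag{NS}
\end{equation}
The vorticity $\omega^\nu=\curl u^\nu$ satisfies
\begin{equation}\label{NSV}
\p_t\omega^\nu+u^\nu\cdot\nabla\omega^\nu=\nu\Delta\omega^\nu\quad\text{in }(0,T)\times\Omega,\tag{NSV}
\end{equation}
and its formal limit solves the Euler vorticity equation
\begin{equation}\label{EV}
\p_t\omega+u\cdot\nabla\omega=0,\qquad\omega=\curl u.\tag{EV}
\end{equation}
No useful bound is known for the vorticity created at the wall. Constantin and Vicol \cite{CV18} therefore proposed to assume control on compact subsets only. We use their hypotheses in the form given by Seis, Wiedemann and Wo\'znicki \cite{SWW}. Let $1<p<\infty$.

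\begin{Ass}\label{ass:data}
The data $u_0^\nu$ are bounded in $L^2_\sigma(\Omega)$, and $\omega_0^\nu\to\omega_0$ in $L^p_{loc}(\Omega)$.
\end{Ass}

\begin{Ass}\label{ass:bound}
For each compact $K\subset\Omega$,
\[
\sup_\nu\sup_{t\in[0,T]}\int_K|\omega^\nu(t,x)|^p\diff x<\infty .
\]
\end{Ass}

A subsequence of $u^\nu$ then converges in $C([0,T];L^2_{loc}(\Omega))$ to a weak Euler solution $u$ (Lemma~\ref{lem:compact}). We fix such a subsequence and write $\omega=\curl u$. For $p>2$, \cite[Theorem 1.3]{SWW} asserts that $\omega^\nu\to\omega$ in $C([0,T'];L^q_{loc}(\Omega))$ for $q<p$ and $T'<T$, and that the local enstrophy dissipation vanishes. We are concerned with the remaining cases $p\le2$ and $q=p$.

The field $u$ has a Lagrangian flow $X$, defined for almost every particle until it reaches $\p\Omega$. Let $D_t\subset\Omega$ be the set occupied at time $t$ by the particles that have not done so; see \eqref{Dt}. With $d=\dist(\cdot,\p\Omega)$, we shall also use the flux condition
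\begin{equation}\label{F}
\liminf_{\delta\to0}\frac1\delta\int_0^T\int_{\{d<\delta\}}|u\cdot\nabla d|\diff x\diff t=0.\tag{F}
\end{equation}
Our main result is the following.

\begin{thm}\label{thm:main}
Let Assumptions~\ref{ass:data} and~\ref{ass:bound} hold with $4/3<p<\infty$, and let $1\le q<p$.
\begin{enumerate}[label=(\alph*)]
\item The limit $\omega$ is a weak and renormalized solution of \eqref{EV} in $[0,T)\times\Omega$. For every compact $K\subset\Omega$ and every sequence $t_\nu\to t$ in $[0,T]$,
\[
\omega^\nu(t_\nu)\to\omega(t)\quad\text{strongly in }L^q(K\cap D_t).
\]
Moreover, $\omega(t)=\omega_0\circ X(t,\cdot)^{-1}$ on $D_t$, and $|\Omega\setminus D_t|\le Ct^{2/3}$, where $C$ depends only on $\Omega$ and the energy bound.
\item If \eqref{F} holds, then $|\Omega\setminus D_t|=0$ for all $t$, and $\omega^\nu\to\omega$ in $C([0,T];L^q_{loc}(\Omega))$.
\end{enumerate}
The same is true for $1<p\le4/3$, provided that
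\begin{equation}\label{U}
\text{$|u^\nu||\omega^\nu|$ is uniformly integrable on $(0,T)\times K$ for each compact $K\subset\Omega$.}\tag{U}
\end{equation}
\end{thm}

The Sobolev embedding makes $u\omega$ locally integrable exactly when $p\ge4/3$. Up to the value $4/3$ itself, we thus cover all exponents for which \eqref{EV} has an a priori distributional meaning. The next two results decide the endpoint $q=p$ in this range.

\begin{thm}\label{thm:endpoint}
Let Assumptions~\ref{ass:data} and~\ref{ass:bound} hold with $2<p<\infty$, so that $u$ is continuous in $[0,T]\times\Omega$. Let $K\subset\Omega$ be compact.
\begin{enumerate}[label=(\alph*)]
\item Suppose that all integral curves $\xi:[s,t]\to\Omega$ of $u$ with $0\le s\le t$ and $\xi(t)\in K$ lie in one compact subset of $\Omega$. Then $\omega^\nu(t_\nu)\to\omega(t)$ in $L^p(K)$ whenever $t_\nu\to t$.
\item There is always a $T_K>0$ such that $\omega^\nu\to\omega$ in $C([0,T_K];L^p(K))$. If $|u\cdot\nabla d|\le Cd|\log d|$ near $\p\Omega$, as is the case when $\omega$ is bounded, then $\omega^\nu\to\omega$ in $C([0,T];L^p_{loc}(\Omega))$.
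\item If \eqref{F} holds, then $\nu\int_0^T\int_K|\nabla\omega^\nu|^2\diff x\diff t\to0$.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:pair}
Let $\Omega$ be the unit disc, $T>0$ and $4/3<p\le2$. There are solutions of \eqref{NS} with $\nu\to0$ and $u_0^\nu\in C_c^\infty(\Omega)$ which satisfy Assumptions~\ref{ass:data} and~\ref{ass:bound} and converge to $u=0$ in $C([0,T];L^2(\Omega))$, but for which
\[
\inf_{T/2\le t\le T}\|\omega^\nu(t)\|_{L^p(K)}\ge c\qquad\text{and}\qquad\nu\int_0^T\int_K|\nabla\omega^\nu|^2\diff x\diff t\ge c,
\]
with a compact $K\subset\Omega$ and $c>0$ independent of $\nu$.
\end{thm}

Condition \eqref{F} concerns only the limit, so it allows for boundary layers. It holds if $u$ is continuous up to the boundary, or if $\omega\in L^1(0,T;L^r(\Omega))$ for some $r>1$ (Lemma~\ref{lem:flux}). It is a weak form of the vanishing of the normal Lebesgue trace, whose role for continuity equations was studied in \cite{CDIN}.

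No such condition appears in \cite{SWW}, and we should explain why it appears here. In \cite[Lemma 6.3]{SWW}, a convergence defect $m$ which vanishes initially on $\Omega$ is shown to vanish on $(0,T_K)\times K$. Step 1 of the proof of the main theorem there repeats this argument from time $T_K$. To do so, however, one needs $m(T_K)=0$ on a set larger than $K$, and the sets required may exhaust $\Omega$ in finite time. The following example shows that this does happen for velocity fields with all the properties used in that step.

\begin{thm}\label{thm:inflow}
There are a smooth bounded domain $\Omega$ and smooth solutions $u^\nu$ of \eqref{NS} on $[0,1]$ with body forces $f^\nu$, with $\nu\to0$ and $u_0^\nu=0$, such that:
\begin{enumerate}[label=(\alph*)]
\item $f^\nu$ converges in $L^\infty(0,1;W^{-1,r}(\Omega))$ for all $r<\infty$, and $f^\nu$ and $\curl f^\nu$ converge locally uniformly in $[0,1]\times\Omega$;
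\item $u^\nu$ converges in $C([0,1];L^2_\sigma(\Omega))$ to a field $u\in C^\infty([0,1]\times\Omega)$, and $\omega^\nu$ is locally uniformly bounded;
\item the weak limit $m$ of $|\omega^\nu|^2-|\omega|^2$ is a bounded, nonnegative solution of $\p_tm+u\cdot\nabla m=0$ with $m(0)=0$, but $m\ne0$.
\end{enumerate}
\end{thm}

This example has a force, so we neither prove nor disprove \cite[Theorem 1.3]{SWW} as printed. The short-time statement that is established there is improved, with no additional hypothesis, by Theorems~\ref{thm:main}(a) and~\ref{thm:endpoint}(b). Two questions remain open: whether an unforced limit can have $|\Omega\setminus D_t|>0$, and whether \eqref{U} can be dropped for $p\le4/3$.

We turn to related work. Without boundaries, strong convergence of the vorticities was proved in \cite{CDE22,CCS21,NSW21}, and renormalization of the limit for $p<2$ in \cite{CS15}. For Navier boundary conditions, strong convergence is obtained in \cite{DW25} for $p>2$ and in \cite{Dem26} for $p>1$. All these results use vorticity bounds on the whole domain. In the interior framework, weak convergence was extended to vorticity measures in \cite{CLNV19}. Barker, Lopes Filho and Nussenzveig Lopes \cite{BLN26} derived Assumption~\ref{ass:bound} for short times from a local bound on the velocity, and expected strong convergence in their setting for $p>2$. Corollary~\ref{cor:BLN} confirms this for all $p>1$, with $q=p$.

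For $p<2$ the commutator lemma applies neither to $\omega$ nor to the defect of \cite{SWW}. We work instead with bounded functions of $\omega^\nu$ and test them with transported sets, a duality in the spirit of \cite{DL89,CS15,SWW}. Such functions are not convex, which costs a dissipation term at high levels of $|\omega^\nu|$. The main observation is that this term is controlled by the flux $|u^\nu||\omega^\nu|$. Its decay is the condition familiar from renormalized solutions of parabolic equations \cite{BM97}.

For Theorem~\ref{thm:pair}, we follow a small viscous vortex pair from the wall into the bulk, over a diverging number of turnover times. The use of energy, impulse and rearrangement to keep vortices concentrated is well known, see \cite{BNL13,Mey25}, and so is confinement by symmetrization, see \cite{ISG99}. We combine these with the comparison theorem of \cite{HRR25} and with an estimate for the vorticity shed by the wall. Viscous pairs in the plane are studied in \cite{DG24}. Theorem~\ref{thm:inflow} is inspired by the linear examples in \cite{Dep03,CDS14}.

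\section{Preliminaries}

We write $\Omega_\delta=\{x\in\Omega:d(x)>\delta\}$, $a^\perp=(-a_2,a_1)$ and $p'=p/(p-1)$. The spatial mollification of $\phi$ is $\phi^\eps$. We assume $\nu\le1$, and often omit differentials.

The space $L^2_\sigma(\Omega)$ is the closure in $L^2$ of the divergence-free test fields. Its elements, extended by zero, are divergence-free in $\R^2$. They have stream functions in $H^1(\R^2)$ which are constant on each component of $\p\Omega$. For data in $L^2_\sigma(\Omega)$, \eqref{NS} has a unique Leray solution, which is smooth for $t>0$ and satisfies
\begin{equation}\label{energy}
\|u^\nu(t)\|_{L^2}^2+2\nu\int_0^t\|\nabla u^\nu\|_{L^2}^2\diff s=\|u^\nu_0\|_{L^2}^2 .
\end{equation}
We call $\omega$ a renormalized solution of \eqref{EV} if
\begin{equation}\label{renorm}
\int_0^T\int_\Omega\beta(\omega)(\p_t\phi+u\cdot\nabla\phi)\diff x\diff t+\int_\Omega\beta(\omega_0)\phi(0)\diff x=0
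\end{equation}
for all $\phi\in C_c^\infty([0,T)\times\Omega)$ and all $\beta\in C^1(\R)$ with $\beta,\beta'$ bounded. It is a weak solution if $u\omega$ is locally integrable and \eqref{renorm} holds for $\beta(s)=s$.

The limit field $u=\nabla^\perp\psi$ will belong to $L^\infty(0,T;L^2_\sigma\cap W^{1,p}_{loc})$. For $k\in\N$, pick $\chi_k\in C_c^\infty(\Omega_{1/(4k)})$ with $\chi_k=1$ on $\Omega_{1/(2k)}$. The field $u_k=\nabla^\perp(\chi_k\psi)$ has a measure-preserving flow $X_k$ by Proposition~\ref{prop:DL}. We set
\begin{equation}\label{Dt}
A_t^k=\{x:X_k([0,t],x)\subset\Omega_{1/k}\},\qquad D_t=\bigcup_kX_k(t,A_t^k).
\end{equation}
On $[0,t]\times A^k_t$, the map $X_k$ is the maximal regular flow $X$ of $u$ in the sense of \cite{ACF15}. Our proofs use only the maps $X_k$.

Finally, let $f_\nu$ and $f$ map $[0,T]$ into a metric space, and suppose that $f_\nu(t_\nu)\to f(t)$ whenever $t_\nu\to t$. Then $f$ is continuous and $f_\nu\to f$ uniformly. All our statements on uniform convergence in time are obtained in this way.

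\section{A Priori Estimates}

From now until Corollary~\ref{cor:BLN}, Assumptions~\ref{ass:data} and~\ref{ass:bound} are in force. The first lemma is essentially contained in \cite{CV18,SWW}.

\begin{lem}\label{lem:compact}
The fields $u^\nu$ are bounded in $L^\infty(0,T;W^{1,p}_{loc}(\Omega))$. Along a subsequence, they converge in $C([0,T];L^2_{loc}(\Omega))$ to a weak Euler solution $u\in L^\infty(0,T;L^2_\sigma(\Omega))$, and $\omega^\nu(t_\nu)\rightharpoonup\omega(t)$ in $L^p_{loc}(\Omega)$ whenever $t_\nu\to t$. If $p>2$, then $u^\nu\to u$ locally uniformly. If $p>4/3$, then \eqref{U} holds.
\end{lem}

\begin{proof}
The bound follows from \eqref{energy} and interior estimates for $\Delta u^\nu=\nabla^\perp\omega^\nu$. For each divergence-free test field $\varphi$, the functions $t\mapsto\int u^\nu\cdot\varphi$ are uniformly Lipschitz. Hence a subsequence converges weakly in $L^2_\sigma(\Omega)$, uniformly in time. The compact Sobolev embeddings give all the asserted convergences, and these allow us to pass to the limit in \eqref{NS}. If $p>4/3$, then $W^{1,p}_{loc}\subset L^4_{loc}$ and $1/p+1/4<1$. Thus $|u^\nu||\omega^\nu|$ is bounded in $L^\infty(0,T;L^r_{loc})$ for some $r>1$.
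\end{proof}

\begin{lem}\label{lem:balance}
Let $\beta\in C^2(\R)$ be convex. Assume that $\beta$ is Lipschitz, or that $p>2$ and $|\beta(s)|\le C(1+|s|^p)$. Let $\phi\ge0$ be Lipschitz and compactly supported in $[0,T]\times\Omega$, with $\Delta\phi$ bounded. Then, for $t\in[0,T]$,
\begin{multline}\label{balance}
\int_\Omega\beta(\omega^\nu(t))\phi(t)+\nu\int_0^t\int_\Omega\beta''(\omega^\nu)|\nabla\omega^\nu|^2\phi\\
=\int_\Omega\beta(\omega_0^\nu)\phi(0)+\int_0^t\int_\Omega\beta(\omega^\nu)(\p_t\phi+u^\nu\cdot\nabla\phi+\nu\Delta\phi).
\end{multline}
\end{lem}

\begin{proof}
With a positive initial time, this follows from \eqref{NSV} by integration by parts. Put $r=p$ if $p>2$, and $r=1$ otherwise. It remains to show, for fixed $\nu$ and $\chi\in C_c^\infty(\Omega)$, that $\chi\omega^\nu(t)\to\chi\omega_0^\nu$ in $L^r$ along some sequence $t\to0$. We have
\[
(\p_t-\nu\Delta)(\chi\omega^\nu)=-\DIV\big(\omega^\nu(\chi u^\nu+2\nu\nabla\chi)\big)+\omega^\nu(u^\nu\cdot\nabla\chi+\nu\Delta\chi),
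\]
and $(1+|u^\nu|)|\omega^\nu|\in L^2(0,T;L^r_{loc})$ by \eqref{energy} or Lemma~\ref{lem:compact}. Duhamel's formula gives
\[
\|\chi\omega^\nu(t)-e^{\nu t\Delta}(\chi\omega_0^\nu)\|_{L^r}\le\int_0^t(t-s)^{-1/2}a(s)\diff s\quad\text{for some }a\in L^2(0,T).
\]
The mean of the right-hand side over $t\in(0,\tau)$ is at most $2\|a\|_{L^2(0,\tau)}$, which tends to zero with $\tau$.
\end{proof}

Fix a convex $\gamma\in C^2(\R)$ with $\gamma(s)=0$ for $s\le0$ and $\gamma(s)=s-1$ for $s\ge2$. For $L>0$, let
\[
\gamma_L(s)=\gamma(s-L)+\gamma(-s-L),\qquad\text{so that}\quad0\le\gamma_L(s)\le|s|\one_{\{|s|>L\}} .
\]

\begin{lem}\label{lem:tail}
Assume \eqref{U}. For each compact $K\subset\Omega$, the quantity
\[
e_L(K):=\sup_\nu\Big[\sup_{t\in[0,T]}\int_K\gamma_L(\omega^\nu(t))+\nu\int_0^T\int_K\gamma_L''(\omega^\nu)|\nabla\omega^\nu|^2\Big]
\]
tends to zero as $L\to\infty$.
\end{lem}

\begin{proof}
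Use \eqref{balance} with $\beta=\gamma_L$ and a time-independent cutoff which equals $1$ on $K$ and has support $K'\subset\Omega$. This bounds the bracket by
\[
C\int_{K'}|\omega_0^\nu|\one_{\{|\omega_0^\nu|>L\}}+C\int_0^T\int_{K'}(1+|u^\nu|)|\omega^\nu|\one_{\{|\omega^\nu|>L\}} .
\]
The superlevel sets have measure $O(L^{-p})$, uniformly in $\nu$. The claim follows by uniform integrability.
\end{proof}

\section{Renormalization and the flow of the limit}

\begin{lem}\label{lem:renorm}
Assume \eqref{U}. Then $\omega$ is a renormalized and a weak solution of \eqref{EV}.
\end{lem}

\begin{proof}
The function $S_L(s)=s-\gamma(s-L)+\gamma(-s-L)$ is bounded, and satisfies $|S_L''|\le\gamma_L''$ and $|S_L(s)-s|\le\gamma_L(s)$. Let $\tau_L$ be a weak* limit point of $S_L(\omega^\nu)$. For $t<0$, put $\tau_L=S_L(\omega_0)$ and $u=0$. By linearity, \eqref{balance} holds for $S_L$. Lemmas~\ref{lem:compact} and~\ref{lem:tail} therefore show that $\p_t\tau_L+u\cdot\nabla\tau_L$ is a measure on $(-\infty,T)\times\Omega$, of total variation at most $e_L(K)$ on $(-\infty,T)\times\operatorname{int}K$.

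Mollify this equation in space and in time, and multiply it by $\beta'$ of the mollified solution. Remove the time mollification first, and then the space mollification using Proposition~\ref{prop:DL}(b), which applies because $\tau_L$ is bounded. For $\phi$ supported in $[0,T)\times\operatorname{int}K$ we obtain
\[
\Big|\int_0^T\!\!\int_\Omega\beta(\tau_L)(\p_t\phi+u\cdot\nabla\phi)+\int_\Omega\beta(S_L(\omega_0))\phi(0)\Big|\le\|\beta'\|_\infty\|\phi\|_\infty\,e_L(K).
\]
By lower semicontinuity, $\|\tau_L-\omega\|_{L^1((0,T)\times K)}\le Te_L(K)$. Letting $L\to\infty$ proves \eqref{renorm}. Lower semicontinuity and \eqref{U} also show that $u\omega$ is integrable on $(0,T)\times K$, so we may let $\beta$ tend to the identity.
\end{proof}

\begin{lem}\label{lem:Dt}
For all small $\delta>0$ and all $t\in[0,T]$,
\begin{equation}\label{exit}
|\Omega\setminus D_t|\le|\Omega\setminus\Omega_\delta|+\frac1\delta\int_0^t\int_{\{d<\delta\}}|u\cdot\nabla d|.
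\end{equation}
In particular $|\Omega\setminus D_t|\le Ct^{2/3}$, and $|\Omega\setminus D_t|=0$ under \eqref{F}.
\end{lem}

\begin{proof}
Let $1/k<\delta$. Along the trajectory of almost every $x\in\Omega_\delta\setminus A_t^k$, the function $d$ decreases from $\delta$ to $1/k$ by time $t$. Hence
\[
\delta-\frac1k\le\int_0^t\big(|u\cdot\nabla d|\one_{\{1/k<d<\delta\}}\big)(s,X_k(s,x))\diff s .
\]
Integrate in $x$ and use that $X_k$ preserves measure. Since $|D_t|\ge|A_t^k|$, letting $k\to\infty$ gives \eqref{exit}. The right-hand side of \eqref{exit} is at most $C\delta+Ct\delta^{-1/2}\|u\|_{L^\infty L^2}$. For small $t$ we take $\delta=t^{2/3}$; for the other $t$ the bound is trivial.
\end{proof}

\begin{lem}\label{lem:flux}
Condition \eqref{F} holds in each of the following cases:
\begin{enumerate}[label=(\roman*)]
\item $u\in C([0,T]\times\overline\Omega)$;
\item $\omega\in L^1(0,T;L^r(\Omega))$ for some $r>1$;
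\item $\limsup_{\nu\to0}\sup_t\int_{\Omega_\delta}|\omega^\nu|^p\le C\delta^{-\alpha}$ for all $\delta>0$ and some $0\le\alpha<p-1$.
\end{enumerate}
\end{lem}

\begin{proof}
In case (i), $u\cdot\nabla d$ is uniformly continuous near $\p\Omega$ and vanishes on $\p\Omega$. In case (ii), elliptic regularity for the stream function gives $u\in L^1(0,T;W^{1,r}(\Omega))$. Since $u\cdot\nabla d$ has zero trace, the expression in \eqref{F} is at most $C\int_0^T\int_{\{d<\delta\}}|\nabla(u\cdot\nabla d)|$, which tends to zero. In case (iii), H\"older's inequality gives $\int_{\{\delta<d<2\delta\}}|\omega(t)|^r\le C\delta^{1-r(1+\alpha)/p}$. Summing over dyadic $\delta$, we get (ii) for $1<r<p/(1+\alpha)$.
\end{proof}

\section{Strong convergence of vorticity}

The following inequality is the core of the proof of Theorem~\ref{thm:main}.

\begin{lem}\label{lem:core}
Assume \eqref{U}. Let $k\in\N$, $c\in\R$ and $t_\nu\to t$, and let $A\subset A_t^k$ be measurable. Then
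\[
\limsup_{\nu\to0}\int_{X_k(t,A)}|\omega^\nu(t_\nu)-c|\diff x\le\int_A|\omega_0-c|\diff x .
\]
\end{lem}

\begin{proof}
Put $\phi(s)=\one_{X_k(s,A)}$ for $s\in[0,T]$. By Proposition~\ref{prop:DL},
\[
r_\eps:=\p_s\phi^\eps+u_k\cdot\nabla\phi^\eps\to0\quad\text{in }L^1((0,T)\times\R^2).
\]
For $\eps<1/(8k)$, the function $\phi^\eps$ is admissible in Lemma~\ref{lem:balance}, takes values in $[0,1]$, and is supported in $K=\overline{\Omega_{1/(8k)}}$. For $s\le t$ we have $u_k=u$ on the support of $\phi^\eps(s)$.

Let $\beta(s)=(\kappa^2+(s-c)^2)^{1/2}$ with $\kappa>0$. The function $\beta_L=\beta-\gamma_L$ is bounded, and $\beta_L''\ge-\gamma_L''$. Subtracting the identities \eqref{balance} for $\beta$ and $\gamma_L$, we find
\begin{multline*}
\int_\Omega\beta_L(\omega^\nu(t_\nu))\phi^\eps(t_\nu)\le\int_\Omega\beta_L(\omega_0^\nu)\phi^\eps(0)+e_L(K)\\
+\|\beta_L\|_\infty\int_0^{t_\nu}\int_\Omega\big|r_\eps+(u^\nu-u_k)\cdot\nabla\phi^\eps+\nu\Delta\phi^\eps\big|.
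\end{multline*}
Let $\nu\to0$. The term containing $u^\nu-u_k$ disappears: on $(0,t)$ we use Lemma~\ref{lem:compact}, and the times between $t$ and $t_\nu$ contribute $O(|t_\nu-t|)$. Also $\phi^\eps(t_\nu)\to\phi^\eps(t)$ in $L^1$. Since $\beta_L$ is bounded, we may next let $\eps\to0$ and obtain
\[
\limsup_{\nu\to0}\int_{X_k(t,A)}\beta_L(\omega^\nu(t_\nu))\le\int_A\beta(\omega_0)+e_L(K).
\]
Replacing $\beta_L$ by $\beta$ on the left costs at most another $e_L(K)$. We conclude by letting $L\to\infty$, using Lemma~\ref{lem:tail}, and then $\kappa\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:compact}, \eqref{U} holds in all cases. Fix $k$ and $\kappa>0$. Up to a set of arbitrarily small measure, $A_t^k$ is a finite disjoint union of sets $A_j$ on which $|\omega_0-c_j|\le\kappa$ for some constants $c_j$. We apply Lemma~\ref{lem:core} on each $A_j$, and use the $L^p$ bounds on the remainder. This gives
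\[
\limsup_{\nu\to0}\int_{X_k(t,A_t^k)}\big|\omega^\nu(t_\nu)-\omega_0\circ X_k(t,\cdot)^{-1}\big|\le2\kappa|\Omega|.
\]
As $\kappa$ is arbitrary, $\omega^\nu(t_\nu)$ converges in $L^1$ on $X_k(t,A_t^k)$, and the limit must agree with the weak limit $\omega(t)$. Hence $\omega^\nu(t_\nu)\to\omega(t)$ in measure on $D_t$. Assumption~\ref{ass:bound} turns this into convergence in $L^q(K\cap D_t)$. The remaining assertions follow from Lemmas~\ref{lem:renorm} and~\ref{lem:Dt}.
\end{proof}

At the endpoint we must exclude concentration on null sets. For this we need a test function which takes every integral curve into account.

\begin{proof}[Proof of Theorem~\ref{thm:endpoint}]
{\em Step 1.} In the situation of (a), choose $k$ such that all the curves lie in $\Omega_{3/k}$. Then $K\subset X_k(t,A_t^k)$ up to a null set, so $\omega^\nu(t_\nu)\to\omega(t)$ in measure on $K$. By Vitali's theorem, it suffices to show that $|\omega^\nu(t_\nu)|^p$ is uniformly integrable on $K$.

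There is $\eta\in(0,1/k)$ such that no Lipschitz curve $\xi:[s,t]\to\overline{\Omega_{2/k}}$ with $|\dot\xi-u(\cdot,\xi)|\le\eta$ and $\dist(\xi(t),K)\le\eta$ touches $\p\Omega_{2/k}$. Indeed, the Arzel\`a--Ascoli theorem would otherwise produce an integral curve of $u$ from $\p\Omega_{2/k}$ to $K$.

Take a smooth, compactly supported field $b$ with $|b-u|\le\eta/4$ on $[0,T]\times\Omega_{1/k}$. Call a curve admissible if $|\dot\xi-b(\cdot,\xi)|\le\eta/2$. Let $0\le g\le1$ be smooth, equal to $1$ near $K$, and supported in the $\eta$-neighbourhood of $K$. Define
\[
\phi(s,x)=\sup\{g(\xi(t)):\xi\text{ admissible},\ \xi(s)=x\}\quad\text{for }s\le t,
\]
and $\phi(s)=g$ for $s>t$. This function is Lipschitz by Gronwall's lemma, and it vanishes outside $\Omega_{2/k}$ by the choice of $\eta$. It does not increase along admissible curves up to time $t$. Hence, for almost every $(s,x)$ with $s<t$,
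\[
\p_s\phi+(b+e)\cdot\nabla\phi\le0\quad\text{for all }|e|\le\eta/2 .
\]
Fix a small $\eps$. For all small $\nu$ we have $|u^\nu(s,x)-b(s,y)|\le\eta/2$ whenever $y\in\Omega_{2/k}$ and $|x-y|\le\eps$. Therefore $\p_s\phi^\eps+u^\nu\cdot\nabla\phi^\eps\le0$ for $s<t$, and $\phi^\eps(t_\nu)\ge1/2$ on $K$. Now \eqref{balance} with $\beta(s)=(|s|-L)_+^p$ yields
\[
\frac12\int_K(|\omega^\nu(t_\nu)|-L)_+^p\le\int_{\Omega_{1/k}}(|\omega_0^\nu|-L)_+^p+C(\nu+|t_\nu-t|).
\]
Uniform integrability follows from Assumption~\ref{ass:data}. This proves (a).

{\em Step 2.} Since $u$ is locally bounded, the hypothesis of (a) holds for all $t$ up to some $T_K>0$. If $|u\cdot\nabla d|\le Cd|\log d|$, then $\log|\log d|$ is Lipschitz along integral curves near $\p\Omega$, so the hypothesis holds for all $t$ and $K$. If $\omega$ is bounded, then $u$ is log-Lipschitz on $\overline\Omega$ and tangent to $\p\Omega$, which gives this bound. This proves (b).

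{\em Step 3.} Under \eqref{F}, we have $\omega^\nu\to\omega$ in $C([0,T];L^2_{loc}(\Omega))$. For $0\le\chi\in C_c^\infty(\Omega)$, \eqref{balance} gives
\[
\lim_{\nu\to0}2\nu\int_0^T\int_\Omega\chi|\nabla\omega^\nu|^2=\int_\Omega\chi\big(\omega_0^2-\omega(T)^2\big)+\int_0^T\int_\Omega\omega^2\,u\cdot\nabla\chi .
\]
The right-hand side vanishes, because \eqref{renorm} extends to $\beta(s)=s^2$ by dominated convergence. This proves (c).
\end{proof}

\begin{cor}\label{cor:BLN}
Let Assumption~\ref{ass:data} hold with $1<p<\infty$ and $u_0^\nu\in H^1_0(\Omega)$. In place of Assumption~\ref{ass:bound}, suppose that $u^\nu$ is bounded in $L^r(0,T;L^\infty_{loc}(\Omega))$ for some $r>1$. Then, along a subsequence, every compact $K\subset\Omega$ admits a $T_K>0$ such that $\omega^\nu$ converges in $C([0,T_K];L^p(K))$.
\end{cor}

\begin{proof}
The choice of subsequence in Lemma~\ref{lem:compact} uses only \eqref{energy}. By covering, we may take $K=\overline{B_R}(x_0)$ with $\overline{B_{3R}}(x_0)\subset\Omega_{1/k}$. For fixed $k$, Lemma~\ref{lem:core} requires Assumption~\ref{ass:bound} and \eqref{U} on one compact set only. By \cite[Theorem 1.1]{BLN26}, the present hypotheses bound $\omega^\nu$ in $L^p$ on any given compact set, uniformly in $\nu$ and on some interval $[0,T_K]$. Condition \eqref{U} then holds there too.

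Decrease $T_K$ so that $a_\nu(t)=\int_0^t\|u^\nu\|_{L^\infty(B_{3R}(x_0))}\le R$ for $t\le T_K$. The same bound holds for $u$, so $K\subset X_k(t,A^k_t)$ up to a null set. As in the proof of Theorem~\ref{thm:main}, $\omega^\nu(t_\nu)\to\omega(t)$ in measure on $K$.

Let $g$ be smooth and nonincreasing, with $g=1$ on $[0,2R]$ and $g=0$ on $[3R,\infty)$. Then $\phi=g(|x-x_0|+a_\nu(t))$ satisfies $\p_t\phi+u^\nu\cdot\nabla\phi\le0$. Testing \eqref{NSV} as before gives
\[
\int_K(|\omega^\nu(t)|-L)_+^p\le\int_{B_{3R}(x_0)}(|\omega_0^\nu|-L)_+^p+C\nu .
\]
The initial time is reached as in Lemma~\ref{lem:balance} if $p>2$, and through $u^\nu\in C([0,T];H^1)$ if $p\le2$. Vitali's theorem finishes the proof.
\end{proof}

\section{Failure of the endpoint for $p\le2$}

In this section $\Omega$ is the unit disc, $4/3<p\le2$, $H=\{x_2>0\}$ and $\bar x=(x_1,-x_2)$. We construct one solution for each $0<\delta\le1/20$ and each sufficiently small $h>0$. It consists of two vortices of circulation $\pm h$ and radius $\eps$, at mutual distance $2h$. With a small absolute constant $\sigma_0\le1/20$, put
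\[
\sigma=\sigma_0h^{p'/2-1},\quad\eps=\sigma h,\quad\nu=\eps^2,\quad\kappa=\frac{4-p'}8,\quad\lambda=h^{-\kappa},\quad\mu=h^{2-\kappa}.
\]
The letters $c,C$ denote positive absolute constants. The symbol $\lesssim$ allows dependence on $p,\sigma_0,\delta$, and $h$ is always small in terms of these. A quantity is \emph{negligible} if it is $O(h^N)$ for every $N$. Since $2\le p'<4$, we have $\sigma\le\sigma_0$, $0<\kappa\le1/4$, and
\begin{equation}\label{scales}
\mu/\sqrt\nu\lesssim h^{3\kappa},\qquad\mu/\sigma^2\lesssim h^{7\kappa},\qquad h^4/\nu\lesssim h^{8\kappa}.
\end{equation}

Write $U_j=\Omega_{j\delta}$. Fix radial cutoffs $\zeta\in C_c^\infty(\Omega)$ and $\chi\in C_c^\infty(U_3)$ with $\zeta=1$ on $U_1$ and $\chi=1$ on $U_4$. With a vorticity $\theta$ on $\R^2$ we associate
\[
\psi=\frac1{2\pi}\log|\cdot|*\theta,\qquad v=\nabla^\perp\psi,\qquad V=\nabla^\perp(\zeta\psi).
\]
Let $\rho_0\le\eps^{-2}$ be a smooth probability density, radially nonincreasing about $z_0=(-1+8\delta,h)$ and supported in $B_\eps(z_0)$. Put $\theta_0(x)=h(\rho_0(x)-\rho_0(\bar x))$, and let $u_0\in C_c^\infty(\Omega)$ be the field $V$ associated with $\theta_0$. Dropping the index $\nu$, we let $u\in C([0,1];H^2(\Omega))$ solve \eqref{NS} with this datum. We extend $u$ by zero and solve
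\[
\p_t\theta+u\cdot\nabla\theta=\nu\Delta\theta\quad\text{in }\R^2,\qquad\theta(0)=\theta_0 .
\]
From now on $\psi,v,V$ are associated with $\theta(t)$. The influence of the wall is measured by
\[
\tilde\omega=\curl u-\theta\ \text{ in }\Omega,\qquad w=u-v\ \text{ in }\R^2,\qquad W=u-V\in H_0^1(\Omega).
\]
By uniqueness, all these vector fields commute with the reflection $x\mapsto\bar x$, and $\theta$ is odd. On $H$ we have $\theta=h\rho$, where $0\le\rho\le\eps^{-2}$ and $\int\rho\le1$. Integrals involving $\rho$ are taken over $H$. The Biot--Savart law in $H$ reads
\begin{equation}\label{BS}
v(x)=b(x)e_1+h\int\mathcal A(x,y)\rho(y)\diff y,\qquad b(x)=\frac h{2\pi}\int\frac{x_2+y_2}{|x-\bar y|^2}\rho(y)\diff y\ge0,
\end{equation}
where $\mathcal A(x,y)=-\mathcal A(y,x)$ and $|\mathcal A(x,y)|\le C/|x-y|$.

Since $|v(0,x)|\le Ch/(\eps+\dist(x,\{z_0,\bar z_0\}))$, we have
\begin{equation}\label{smallenergy}
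\|u_0\|_{L^2}\lesssim h|\log h|.
\end{equation}
Moreover $\|v\|_{L^\infty}\le Ch/\eps$. By \eqref{energy}, the norms $\|u\|_{L^4L^4}$ and $\|\tilde\omega\|_{L^2L^2}$ are bounded by a power of $1/h$.

We argue by continuity. Suppose that on an interval $[0,t_1]\subset[0,1]$,
\begin{equation}\label{boot}
\int_{H\setminus U_6}\rho(t)\le3e^{-\lambda},\qquad\|W(t)\|_{L^2}^2+\nu\int_0^t\|\nabla W\|_{L^2}^2\le\mu^2 .
\end{equation}
Time norms below refer to $(0,t_1)$. By \eqref{boot}, the part of $\theta$ outside $U_6$ is negligible in every $L^r$ with $r<\infty$. In particular, $|v|\lesssim h$ on $\Omega\setminus U_5$.

\begin{lem}\label{lem:wall}
Under \eqref{boot}, $\tilde\omega$ is negligible in $L^\infty L^2(U_2)\cap L^2H^1(U_2)$, and $\|w\|_{L^2L^\infty(U_4)}\lesssim\mu$. There is a field $w^\flat$, commuting with the reflection, such that $\|w^\flat\|_{L^\infty W^{1,\infty}(\R^2)}\lesssim\mu$ and $\int_0^{t_1}\int|w-w^\flat|\rho$ is negligible.
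\end{lem}

\begin{proof}
The function $\tilde\omega$ solves the same advection-diffusion equation as $\theta$, and vanishes initially on $U_1$. Let $\Theta=\exp(\lambda\min\{1,(d/\delta-1)_+\})-1$ and $f=\Theta\tilde\omega$. Then $f(0)=0$ and
\[
\frac12\frac{\diff}{\diff t}\|f\|_{L^2}^2+\nu\|\nabla f\|_{L^2}^2=\int_\Omega\tilde\omega^2\big(\Theta\,u\cdot\nabla\Theta+\nu|\nabla\Theta|^2\big).
\]
Here $|\tilde\omega\nabla\Theta|\lesssim\lambda(|f|+|\tilde\omega|)\one_{E}$ with $E=U_1\setminus U_2$. Put $Y^2=\|f\|_{L^\infty L^2}^2+\nu\|\nabla f\|_{L^2L^2}^2$ and $n=p'/\kappa$. By the Gagliardo--Nirenberg inequality,
\[
\int_0^{t_1}\!\!\int_E|u|f^2\lesssim\int_0^{t_1}\|u\|_{L^n(E)}\|f\|_{L^2}^{2-2/n}\|\nabla f\|_{L^2}^{2/n}\le\nu^{-1/n}\|u\|_{L^2L^n(E)}Y^2 .
\]
On $E$ we have $u=v+W$, so $\|u\|_{L^2L^n(E)}\lesssim h+\mu/\sqrt\nu\lesssim h^{3\kappa}$. Also $\lambda\nu^{-1/n}\lesssim h^{-2\kappa}$. The integral of $|u||f||\tilde\omega|$ is at most $\|u\|_{L^4L^4}\|f\|_{L^4L^4}\|\tilde\omega\|_{L^2L^2}$, and $\|f\|_{L^4L^4}\lesssim\nu^{-1/4}Y$. Altogether, for some $N$,
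\[
Y^2\lesssim(h^\kappa+\nu\lambda^2)Y^2+h^{-N}(Y+1).
\]
Thus $Y\lesssim h^{-N}$. Since $\Theta=e^\lambda-1$ on $U_2$, the first claim follows.

Let $w^\sharp$ be the Biot--Savart velocity of $\one_{U_2}\tilde\omega$. It is negligible in $L^\infty L^2(\Omega)$ and in $L^2L^\infty$. In $U_2$, the field $w-w^\sharp=W-w^\sharp$ is harmonic, with $L^2$ norm $\lesssim\mu$. Its $C^1(U_3)$ norm is therefore $\lesssim\mu$. We take $w^\flat=\chi(w-w^\sharp)$. On $U_4$ we have $w-w^\flat=w^\sharp$. Outside $U_4$, the density $\rho$ is negligible in $L^1\cap L^2$, while $|w|\le|u|+Ch/\eps$. This proves the remaining claims.
\end{proof}

\begin{lem}\label{lem:conc}
Under \eqref{boot}, for $t\le t_1$ and $\eps\le r\le h/20$,
\begin{equation}\label{conc}
\iint_{\{|x-y|\le2r,\ h/2\le x_2,y_2\le2h\}}\rho(x)\rho(y)\diff x\diff y\ge1-C\frac{\eps^2}{r^2}.
\end{equation}
Moreover, there are absolute constants $C_0\ge1$ and $c_0>0$ such that
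\begin{equation}\label{speed}
\int x_2\rho\le2h,\qquad\int\rho\ge1-C\sigma^2,\qquad b\le C_0,\qquad\int b\rho\ge c_0 .
\end{equation}
\end{lem}

\begin{proof}
{\em Step 1: impulse and energy.} Let $I=\int x_2\rho$. Since $\rho=0$ on $\p H$ and $\mathcal A$ is antisymmetric, $I'=\int w_2\rho$. By symmetry $|w_2^\flat|\lesssim\mu x_2$, and so $|I-h|\lesssim\mu h$.

Let $G(x,y)=\log(|x-\bar y|/|x-y|)$ and $\Psi=\int G(\cdot,y)\rho(y)\diff y=-2\pi\psi/h$. As $v\cdot\nabla\Psi=0$, the energy $\mathcal E=\iint G\rho\rho$ satisfies
\[
\mathcal E'=2\int\rho\,w\cdot\nabla\Psi-4\pi\nu\int\rho^2 .
\]
Since $|\nabla\Psi|\le C/\eps$, replacing $w$ by $w^\flat$ causes a negligible error after integration in time. Symmetrization gives
\[
2\int\rho\,w^\flat\cdot\nabla\Psi=\iint\big(Q(x,\bar y)-Q(x,y)\big)\rho\rho,\qquad Q(x,y)=\frac{(w^\flat(x)-w^\flat(y))\cdot(x-y)}{|x-y|^2},
\]
and $|Q|\lesssim\mu$. We compare with the heat flow $\Gamma=e^{\nu t\Delta}\rho_0$ on $\R^2$, and put $\ell=\iint\log(2h/|x-y|)\Gamma\Gamma$. Then $\ell'=-4\pi\nu\int\Gamma^2$, and $\ell(0)=\mathcal E(0)$ by the mean value property. By the maximum principle, $\rho$ is bounded by the solution on $\R^2$ with drift $u$ and datum $\rho_0$. Proposition~\ref{prop:HRR} thus gives $\int\rho^2\le\int\Gamma^2$. In view of \eqref{scales}, we obtain
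\begin{equation}\label{EI}
\mathcal E\ge\ell-\sigma^2,\qquad(I/h)^2\le1+\sigma^2 .
\end{equation}

{\em Step 2: a pointwise inequality.} For $x,y\in H$, set
\[
s=\frac{|x-y|^2}{4h^2},\qquad a=\frac{x_2y_2}{h^2},\qquad Z=\frac{s+a}{1+s},\qquad R=Z-1-\log Z\ge0 .
\]
Then $2G=\log(1+1/s)+\log Z$ and $Z-1\le a-1/(1+s)$. Hence
\begin{equation}\label{kernel}
2G\le J(s)+a-R,\qquad\text{where }J(s)=\log\Big(1+\frac1s\Big)-\frac1{1+s}.
\end{equation}
We have $J'(s)=-s^{-1}(1+s)^{-2}$ and $J(\infty)=0$, so $J$ is positive and decreasing. Furthermore $J(s)\le-\log s-1+2s$. Since $\iint|x-y|^2\Gamma\Gamma\le C\eps^2$, this gives $\iint J\Gamma\Gamma\le2\ell-1+C\sigma^2$. As $\iint a\rho\rho=(I/h)^2$, we deduce from \eqref{EI} and \eqref{kernel} that
\begin{equation}\label{deficit}
\iint(J-R)\rho\rho\ge\iint J\Gamma\Gamma-C\sigma^2 .
\end{equation}

{\em Step 3: rearrangement.} Let $s_r=r^2/(4h^2)$ and $J_r=\min\{J,J(s_r)\}$. The kernel $J-J_r$ is nonnegative and nonincreasing. By Proposition~\ref{prop:HRR}, we may therefore replace $J$ by $J_r$ in \eqref{deficit}. Since $J_r(s)\ge J(s_r)-s/s_r$ and $\sigma\le\eps/r$, we get
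\[
\iint(J_r-R)\rho\rho\ge J(s_r)-C\eps^2/r^2 .
\]
Let $\mathcal G=\{|x-y|\le2r,\ |Z-1|\le1/10\}$ and $P=\iint_{\mathcal G}\rho\rho$. There is an absolute $c>0$ such that $J(s_r)-J(4s_r)\ge c$, and such that $R\ge c$ when $|Z-1|>1/10$. Thus $J_r-R\le J(s_r)-c$ outside $\mathcal G$, and $J(s_r)-c\ge0$. The total mass is at most one, so
\[
\iint(J_r-R)\rho\rho\le J(s_r)-c(1-P).
\]
Therefore $1-P\le C\eps^2/r^2$. On $\mathcal G$ we have $s\le1/400$, hence $|a-1|\le0.11$, and also $|x_2-y_2|\le h/10$. This forces $h/2\le x_2,y_2\le2h$ and proves \eqref{conc}.

{\em Step 4.} Take $r=h/20$. By \eqref{conc}, the mass of $\rho$ in $\{x_2\ge h/2\}$ is at least $1-C\sigma^2$. The remaining part of $\rho$ has mass at most $C\sigma^2$ and is bounded by $\eps^{-2}$. Consequently
\[
b(x)\le\frac h{2\pi}\int\frac{\rho(y)}{|x-\bar y|}\diff y\le\frac1\pi+Ch(\sigma^2\eps^{-2})^{1/2}\le C_0 .
\]
On the set in \eqref{conc} we have $h(x_2+y_2)/|x-\bar y|^2\ge1/17$. This gives the last inequality of \eqref{speed} if $\sigma_0$ is small.
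\end{proof}

\begin{lem}\label{lem:close}
For small $h$, \eqref{boot} holds on $[0,T_0]$, where $T_0=1/(2C_0)$. Up to a negligible mass, $\rho(t)$ lies within distance $\delta$ of the segment
\[
S_t=[-1+8\delta,-1+8\delta+C_0t]\times\{0\}.
\]
\end{lem}

\begin{proof}
Both quantities in \eqref{boot} are continuous in $t$ and vanish at $t=0$. We assume \eqref{boot} on $[0,t_1]\subset[0,T_0]$ and improve both bounds.

{\em Step 1.} Let $g$ be smooth and nondecreasing, with $g=0$ on $[0,\delta/2]$ and $g=1$ on $[\delta,\infty)$. Put $\Phi=\exp(\lambda g(\dist(x,S_t)))$. Then $\nabla\Phi$ is supported in $U_6$, and $\Phi=e^\lambda$ outside $U_6$. Since $0\le b\le C_0$, we have $\p_t\Phi+b\,\p_1\Phi\le0$. Moreover $|\nabla\Phi|\lesssim\lambda\Phi$ and $|\nabla^2\Phi|\lesssim\lambda^2\Phi$. Distinguishing whether or not $|x-y|\le1/\lambda$, we find
\[
|\nabla\Phi(x)-\nabla\Phi(y)|\lesssim\lambda^2|x-y|(\Phi(x)+\Phi(y)).
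\]
We insert \eqref{BS}, symmetrize the term containing $\mathcal A$, and drop the nonpositive boundary term on $\p H$. This gives
\[
\frac{\diff}{\diff t}\int\Phi\rho\lesssim\big(\lambda^2h+\lambda\|w\|_{L^\infty(U_4)}+\nu\lambda^2\big)\int\Phi\rho .
\]
The time integral of the bracket tends to zero with $h$. Hence $\int\Phi\rho\le2$. This proves the last claim, and the first bound in \eqref{boot} with $2$ in place of $3$.

{\em Step 2.} Let $\mathcal N=\Omega\setminus U_2$ and $F=(\p_t-\nu\Delta)\psi$. We claim that
\begin{equation}\label{far}
\|\psi\|_{L^\infty W^{1,\infty}(\mathcal N)}+\|\psi\|_{L^\infty H^2(\mathcal N)}+\|F\|_{L^1H^1(\mathcal N)}\lesssim h^2 .
\end{equation}
For $x\in\mathcal N$ and $y\in U_6\cap H$, the kernel $G$ and its $x$-derivatives up to second order are $\lesssim y_2$. The part of $\theta$ in $U_6$ therefore contributes $\lesssim hI\lesssim h^2$ to the norms of $\psi$. The rest of $\theta$ is odd and negligible in $L^1\cap L^4$, so its contribution is negligible. Next,
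\[
F(x)=\frac1{2\pi}\int_\Omega\nabla_y\log|x-y|\cdot u(y)\theta(y)\diff y .
\]
Split the logarithm using $1=\chi(y)+(1-\chi(y))$. By the Calder\'on--Zygmund inequality, the second part has $H^1(\Omega)$ norm $\lesssim\|u\|_{L^4}\|\theta\|_{L^4(\Omega\setminus U_4)}$, which is negligible in $L^1(0,t_1)$. In the first part, $\chi(y)\log|x-y|$ is smooth for $x\in\mathcal N$, and we write $u=v+w$. Symmetrization of the Biot--Savart kernel gives
\[
\Big|\int_{\R^2}\nabla\varphi\cdot v\,\theta\Big|\le C\|\nabla^2\varphi\|_{L^\infty}\|\theta\|_{L^1}^2
\]
for every test function $\varphi$, so $v$ contributes $\lesssim h^2$. By Lemma~\ref{lem:wall}, $w$ contributes $\lesssim\mu h$. This proves \eqref{far}.

{\em Step 3.} The field $\p_tv+\theta u^\perp-\nu\Delta v$ is curl-free in $\R^2$. With $B=v-V=\nabla^\perp((1-\zeta)\psi)$, we therefore have, for some pressure $\pi$,
\[
\p_tW-\nu\Delta W+\nabla\pi=(\p_t-\nu\Delta)B-\tilde\omega u^\perp\quad\text{in }\Omega .
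\]
Here
\[
(\p_t-\nu\Delta)B=\nabla^\perp\big((1-\zeta)F+2\nu\nabla\zeta\cdot\nabla\psi+\nu\psi\Delta\zeta\big),
\]
whose $L^1L^2(\Omega)$ norm is $\lesssim h^2$ by \eqref{far}. We test with $W$ and use $u^\perp\cdot W=V^\perp\cdot W$. On $U_2$, the product $\tilde\omega V$ is negligible in $L^2$. On $\mathcal N$, we have $|V|\lesssim h^2$ and $\tilde\omega=\curl W-\curl B$, with $\|\curl B\|_{L^2(\Omega)}\lesssim h^2$. Thus
\[
\Big|\int_\Omega\tilde\omega u^\perp\cdot W\Big|\lesssim h^2\big(\|\nabla W\|_{L^2}+h^2\big)\|W\|_{L^2}.
\]
Since $h^4/\nu\to0$, Young's and Gronwall's inequalities give
\[
\|W(t)\|_{L^2}^2+\nu\int_0^t\|\nabla W\|_{L^2}^2\lesssim h^4=h^{2\kappa}\mu^2 .
\]
This improves the second bound in \eqref{boot}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pair}]
Replacing $u$ by $\alpha u(\alpha t,x)$ and $\nu$ by $\alpha\nu$, we may assume $T=T_0$.

{\em Step 1: the pair reaches the interior.} Take $\phi\in C_c^\infty(\R^2)$ with $|\phi|\le3$ and $\phi=1+x_1$ on $\Omega$. Then
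\[
\frac{\diff}{\diff t}\int\phi\rho=\int(b+w_1+\nu\Delta\phi)\rho-\nu\int_{\p H}\phi\,\p_2\rho .
\]
We have $\p_2\rho\ge0$ on $\p H$, and $\nu\int_0^t\int_{\p H}\p_2\rho=1-\int\rho(t)\le C\sigma_0^2$. Hence, as $h\to0$,
\[
\int\phi\rho(t)\ge c_0t-C\sigma_0^2-o(1).
\]
Apply \eqref{conc} with $r=\eps/(20\sigma_0)=h^{p'/2}/20$. We obtain a point $z=z(t)$ with $h/2\le z_2\le2h$ and
\[
\int_{B_{2r}(z)}\rho(t)\ge1-C\sigma_0^2\ge\frac12 .
\]
By Lemma~\ref{lem:close}, this ball lies in $\Omega$ and $z_1<0$. It follows that $1+z_1\ge c_0t-C\sigma_0^2-o(1)$. We now fix $\sigma_0$ so small that $1+z_1\ge c_0T_0/4$ for $t\ge T_0/2$ and small $h$. Then
\[
B_{8r}(z(t))\subset K:=\{|x|\le1-c_0T_0/8\}\qquad\text{for }T_0/2\le t\le T_0 .
\]

{\em Step 2: the norms.} For these $t$, H\"older's inequality gives $\|\theta(t)\|_{L^p(K)}\ge chr^{-2/p'}\ge c$. The mean of $\theta$ over $B_{2r}(z)$ is at least $h/(8\pi r^2)$. Its mean over $B_{8r}(z)$ is at most $h/(32\pi r^2)$, because $\|\theta\|_{L^1}\le2h$. Poincar\'e's inequality therefore yields
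\[
\nu\|\nabla\theta(t)\|_{L^2(K)}^2\ge c\,\eps^2h^2r^{-4}\ge c .
\]
On the other hand, $\|\theta(t)\|_{L^p}\le2h\eps^{-2/p'}=2\sigma_0^{-2/p'}$ for all $t$.

For small $\delta$ we have $K\subset U_2$. By Lemma~\ref{lem:wall}, these bounds carry over from $\theta$ to $\curl u$ on $U_2$, the gradient bound after integration in time. Their constants do not depend on $\delta$. We let $\delta\to0$ along a sequence and choose $h$ small for each $\delta$. Every compact set lies in $U_2$ for all but finitely many $\delta$, so Assumption~\ref{ass:bound} holds. The initial vorticity vanishes on $U_9$, so Assumption~\ref{ass:data} holds with $\omega_0=0$. Finally, the energy tends to zero by \eqref{smallenergy} and \eqref{energy}.
\end{proof}

\section{Inflow from the boundary}

\begin{proof}[Proof of Theorem~\ref{thm:inflow}]
Let $\Omega\subset\{x_2>0\}$ be a smooth bounded domain containing $[-1,2]\times(0,2]$. For $k\ge1$, put $Q_k=(0,1)\times(0,2^{-k})$.

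{\em Step 1: flipping a strip.} The function $N=(x_1^{2j}+x_2^{2j})^{1/j}$ is even and homogeneous of degree two. All nontrivial orbits of $\nabla^\perp N$ thus have the period $|\{N<1\}|\le4$, and half a period maps $x$ to $-x$. Let $g(1)=0$, where $g'\in C_c^\infty(0,1)$ takes values in $[0,1]$ and equals $1$ on most of $(0,1)$. The stream function $\frac12|\{N<1\}|\,g(N)$ is smooth and compactly supported in $(-1,1)^2$, and its $C^1$ norm is bounded independently of $j$ and $g$. For suitable $j$ and $g$, its time-one map is $x\mapsto-x$ outside a set of arbitrarily small measure.

Tile $Q_k$ by $2^k$ squares. In each square we run a rescaled copy of this flow, switched on and off smoothly within a time $\tau_k=k^{-2}2^{-k}$. We call this a flip of level $k$. We arrange that it maps the height $x_2$ to $2^{-k}-x_2$, except on a subset of $Q_k$ of measure $2^{-2k-2}$. Its stream function satisfies
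\begin{equation}\label{flip}
|\nabla\psi|\le Ck^2\one_{Q_k},\qquad|\p_t\psi|\le Ck^4\one_{Q_k}.
\end{equation}

{\em Step 2: the schedule.} Let $T_k=2^{-k}\sum_{j\ge k}j^{-2}$, so that $T_k=2T_{k+1}+\tau_k$ and $T_1<1$. A block of level $k$ is a time interval of length $T_k$. It consists of a block of level $k+1$, a flip of level $k$, and a second block of level $k+1$. Starting from the block $[0,T_1]$, this defines $2^{k-1}$ flips of each level $k$, on disjoint time intervals. Let $u=\nabla^\perp\psi$ perform all these flips and vanish at all other times in $[0,1]$. Let $u_n=\nabla^\perp\psi_n$ perform only the flips of level at most $n$.

Each $u_n$ is smooth and compactly supported in $\Omega$, and $u=u_n$ on $\{x_2>2^{-n}\}$. By \eqref{flip}, $u_n\to u$ in $C([0,1];L^2_\sigma)$, and
\[
f_n:=\nabla^\perp\p_t\psi_n+\DIV(u_n\otimes u_n)
\]
converges in $L^\infty(0,1;W^{-1,r})$ for all $r<\infty$.

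Let $Y_n$ be the flow of $u_n$. The trajectories that lie in the exceptional set at the start of some flip have total measure at most $\sum_k2^{k-1}2^{-2k-2}=1/8$. Any other trajectory which is in $Q_k$ at the start of a block of level $k\le n+1$ visits $Q_{n+1}$ during that block, up to a null set. This follows by downward induction on $k$: the lower half of $Q_k$ is handled by the first sub-block, while the upper half rests, is flipped down, and is handled by the second sub-block. Hence trajectories of measure at least $3/8$ visit $Q_{n+1}$.

We can therefore choose $0\le\zeta_n\in C_c^\infty(Q_{n+1})$ with $\int_0^{T_1}\zeta_n(Y_n(s,x))\diff s\ge1$ on a set of measure $1/4$. Fix a smooth $G:\R\to[0,1]$ with $G(0)=0$ and $G=1$ on $[1,\infty)$, and define
\[
a_n(t,Y_n(t,x))=G\Big(\int_0^t\zeta_n(Y_n(s,x))\diff s\Big).
\]
Then $a_n$ is smooth and compactly supported in $\Omega$, with $a_n(0)=0$. It is transported by $u$ on $\{x_2>2^{-n}\}$, and $\int a_n(t)^2\ge1/4$ for $t\ge T_1$. Along a subsequence, $a_n^2/2$ converges weakly* in $L^\infty$ to a nonzero solution $m\ge0$ of $\p_tm+u\cdot\nabla m=0$ with $m(0)=0$.

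{\em Step 3: oscillations.} Let $\phi_n$ be transported by $u_n$ with $\phi_n(0,x)=x_1$. Then $\nabla\phi_n\ne0$. For large $\lambda$, set
\[
v_n=-\lambda^{-2}\nabla^\perp\big(a_n|\nabla\phi_n|^{-2}\sin(\lambda\phi_n)\big).
\]
Let $\mathcal D=\p_t+u_n\cdot\nabla$. Since $\mathcal D\phi_n=0$, we have, uniformly for fixed $n$,
\begin{gather*}
|v_n|+|\mathcal Dv_n|+|v_n\cdot\nabla v_n|=O(\lambda^{-1}),\\
\curl v_n=a_n\sin(\lambda\phi_n)+O(\lambda^{-1}),\qquad\mathcal D\curl v_n=(\mathcal Da_n)\sin(\lambda\phi_n)+O(\lambda^{-1}).
\end{gather*}
Also $v_n\cdot\nabla\curl v_n=O(\lambda^{-1})$, because the leading term contains the factor $\nabla^\perp\phi_n\cdot\nabla\phi_n=0$. Put
\[
u^\nu=u_n+v_n,\qquad f^\nu=\p_tu^\nu+u^\nu\cdot\nabla u^\nu-\nu\Delta u^\nu .
\]
Choose first $\lambda=\lambda_n$ large and then $\nu=\nu_n$ small. We can then ensure that $v_n$, $f^\nu-f_n$ and $\curl v_n-a_n\sin(\lambda\phi_n)$ are bounded by $1/n$ in $\Omega$, and that $|\curl(f^\nu-f_n)|\le1/n$ on $\{x_2>2^{-n}\}$. We can also ensure that $a_n^2\cos(2\lambda_n\phi_n)$ tends weakly* to zero. Statements (a) and (b) follow. Finally, $\omega^\nu\rightharpoonup\omega$ and $|\omega^\nu-\omega|^2\rightharpoonup m$ locally, which gives (c).
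\end{proof}

\appendix
\section{Auxiliary propositions}

\begin{prop}[DiPerna--Lions \cite{DL89}]\label{prop:DL}
Let $b\in L^1(0,T;W^{1,1}_{loc})$ be divergence-free.
\begin{enumerate}[label=(\alph*)]
\item If $b$ is supported in a fixed compact subset of $\R^2$, it has a flow $Y$ such that $Y(\cdot,x)$ is an integral curve for almost every $x$, and each $Y(t,\cdot)$ is measure-preserving and almost everywhere invertible. For $\phi_0\in L^1\cap L^\infty$, the function $\phi_0\circ Y(t,\cdot)^{-1}$ belongs to $C([0,T];L^1)$ and solves $\p_t\phi+b\cdot\nabla\phi=0$.
\item If $\phi$ is bounded, then $b\cdot\nabla\phi^\eps-(\DIV(b\phi))^\eps\to0$ in $L^1(0,T;L^1_{loc})$.
\end{enumerate}
\end{prop}

\begin{prop}[Hess-Childs--Raqu\'epas--Rowan \cite{HRR25}]\label{prop:HRR}
Let $b$ be a bounded divergence-free field on $[0,T]\times\R^2$. Let $0\le\rho_0\in L^1\cap L^\infty$ be radially nonincreasing about $z_0$. Let $\tilde\rho$ solve $\p_t\tilde\rho+b\cdot\nabla\tilde\rho=\nu\Delta\tilde\rho$ with datum $\rho_0$, and let $\Gamma=e^{\nu t\Delta}\rho_0$. Then
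\[
\int_E\tilde\rho(t)\le\int_{B_r(z_0)}\Gamma\qquad\text{whenever }|E|=|B_r| .
\]
Consequently, if $0\le\rho\le\tilde\rho(t)$ and $J\ge0$ is a radially nonincreasing kernel, then
\[
\int\rho^2\le\int\Gamma^2,\qquad\iint J(x-y)\rho(x)\rho(y)\le\iint J(x-y)\Gamma(x)\Gamma(y).
\]
\end{prop}

\begin{proof}
The first inequality is the main theorem of \cite{HRR25}. Let $\rho^*$ be the symmetric decreasing rearrangement of $\rho$ about $z_0$. By the layer cake formula, $\int g\rho^*\le\int g\Gamma$ for every $g\ge0$ which is radially nonincreasing about $z_0$. The choices $g=\rho^*$ and $g=\Gamma$ give the $L^2$ bound. The choices $g=J*\rho^*$ and $g=J*\Gamma$, together with the Riesz rearrangement inequality, give the last bound.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACF15} L.~Ambrosio, M.~Colombo, A.~Figalli, \emph{Existence and uniqueness of maximal regular flows for non-smooth vector fields}, Arch. Ration. Mech. Anal. 218 (2015).

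\bibitem{BLN26} T.~Barker, M.~C. Lopes Filho, H.~J. Nussenzveig Lopes, \emph{Absence of local anomalous dissipation and local energy balance in 2D incompressible flows away from the boundary}, arXiv:2606.04218.

\bibitem{BM97} D.~Blanchard, F.~Murat, \emph{Renormalised solutions of nonlinear parabolic problems with $L^1$ data: existence and uniqueness}, Proc. Roy. Soc. Edinburgh Sect. A 127 (1997).

\bibitem{BNL13} G.~R. Burton, H.~J. Nussenzveig Lopes, M.~C. Lopes Filho, \emph{Nonlinear stability for steady vortex pairs}, Comm. Math. Phys. 324 (2013).

\bibitem{CCS21} G.~Ciampa, G.~Crippa, S.~Spirito, \emph{Strong convergence of the vorticity for the 2D Euler equations in the inviscid limit}, Arch. Ration. Mech. Anal. 240 (2021).

\bibitem{CDE22} P.~Constantin, T.~D. Drivas, T.~M. Elgindi, \emph{Inviscid limit of vorticity distributions in the Yudovich class}, Comm. Pure Appl. Math. 75 (2022).

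\bibitem{CLNV19} P.~Constantin, M.~C. Lopes Filho, H.~J. Nussenzveig Lopes, V.~Vicol, \emph{Vorticity measures and the inviscid limit}, Arch. Ration. Mech. Anal. 234 (2019).

\bibitem{CV18} P.~Constantin, V.~Vicol, \emph{Remarks on high Reynolds numbers hydrodynamics and the inviscid limit}, J. Nonlinear Sci. 28 (2018).

\bibitem{CDIN} G.~Crippa, L.~De Rosa, M.~Inversi, M.~Nesi, \emph{Normal traces and applications to continuity equations on bounded domains}, arXiv:2405.11486.

\bibitem{CDS14} G.~Crippa, C.~Donadello, L.~V. Spinolo, \emph{Initial-boundary value problems for continuity equations with BV coefficients}, J. Math. Pures Appl. 102 (2014).

\bibitem{CS15} G.~Crippa, S.~Spirito, \emph{Renormalized solutions of the 2D Euler equations}, Comm. Math. Phys. 339 (2015).

\bibitem{Dem26} J.~Demmel, \emph{2D Navier--Stokes with viscosity-dependent Navier slip: strong convergence for unbounded initial velocity}, arXiv:2611.05212.

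\bibitem{DW25} J.~Demmel, E.~Wiedemann, \emph{Strong solutions and applications to the inviscid limit for 2D Navier--Stokes with Navier slip}, arXiv:2511.04368.

\bibitem{Dep03} N.~Depauw, \emph{Non unicit\'e des solutions born\'ees pour un champ de vecteurs BV en dehors d'un hyperplan}, C. R. Math. Acad. Sci. Paris 337 (2003).

\bibitem{DL89} R.~J. DiPerna, P.-L. Lions, \emph{Ordinary differential equations, transport theory and Sobolev spaces}, Invent. Math. 98 (1989).

\bibitem{DG24} M.~Dolce, T.~Gallay, \emph{The long way of a viscous vortex dipole}, preprint, 2024.

\bibitem{HRR25} E.~Hess-Childs, R.~Raqu\'epas, K.~Rowan, \emph{Divergence-free drifts decrease concentration}, arXiv:2503.16723.

\bibitem{ISG99} D.~Iftimie, T.~C. Sideris, P.~Gamblin, \emph{On the evolution of compactly supported planar vorticity}, Comm. Partial Differential Equations 24 (1999).

\bibitem{Mey25} D.~Meyer, \emph{Long time confinement of multiple concentrated vortices}, arXiv:2506.01477.

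\bibitem{NSW21} H.~J. Nussenzveig Lopes, C.~Seis, E.~Wiedemann, \emph{On the vanishing viscosity limit for 2D incompressible flows with unbounded vorticity}, Nonlinearity 34 (2021).

\bibitem{SWW} C.~Seis, E.~Wiedemann, J.~Wo\'znicki, \emph{Strong convergence of vorticities in the 2D viscosity limit on a bounded domain}, arXiv:2406.05860.

\end{thebibliography}

\end{document}
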